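\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\cj}{\overline}
\newcommand{\ft}{\widehat}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Al}{\mathcal A}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

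\title[A short proof of the Kondo--Okamoto criterion]
{A short proof of the Kondo--Okamoto criterion\\
for semilinear Schr\"odinger equations\\ on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kondo and Okamoto determined all smooth first-order nonlinearities for which the Schr\"odinger equation on the line is locally well-posed in $H^s$, $s>\frac52$. They also showed that, for every other such nonlinearity, a dense set of data has no solution. We give a short proof of their full theorem. Sufficiency follows from one weighted $L^2$ inequality. Necessity follows from a high-frequency weak limit, which solves an explicit transport equation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{equation}\label{NLS}
\left\{
\begin{aligned}
&\dt u+i\dx^2u=F(u,\dx u,\cj u,\cj{\dx u}),\\
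&u|_{t=0}=\phi
\end{aligned}
\right.
\end{equation}
for a complex-valued function $u(t,x)$, $t\ge0$, $x\in\R$. The nonlinearity $F=F(\al,\be,\cj\al,\cj\be)$ belongs to $C^\infty(\C^2;\C)$, smoothness being meant in the real sense. Subscripts $\al,\be,\cj\al,\cj\be$ denote Wirtinger derivatives. For any function $H$ on $\C^2$ we put
\[
H[u]:=H(u,\dx u,\cj u,\cj{\dx u}),
\]
and $H(0)$ is its value at the origin.

The linear equation $\dt u+i\dx^2u=a(x)\dx u$, with $a$ and all its derivatives bounded, is well-posed in $L^2(\R)$ exactly when $\Im a$ has a bounded primitive. This is the Mizohata condition \cite{Tak80,Mi85}. Polynomial nonlinearities without terms of degree less than three were treated by Kenig, Ponce, and Vega \cite{KPV93} for small data, and by Hayashi and Ozawa \cite{HaOz94} for large data. Quadratic terms can go either way: $u\dx u$ gives an ill-posed problem \cite{Chr}, while $\cj u\dx\cj u$ gives a well-posed one \cite{Gr00}.

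Kondo and Okamoto found the exact dividing line, first on the torus for polynomial $F$ \cite{KO25} and then on $\R$ for smooth $F$ \cite{KO26}. Their subsequent paper \cite{KO26b} adapts the non-existence argument to a system. Our purpose is to simplify the proof of the main theorem of \cite{KO26}. We keep the definitions of that paper.

\begin{definition}\label{def:sol}
A \emph{solution} to \eqref{NLS} in $H^s(\R)$ on $[0,T]$ is a function $u\in L^\infty([0,T];H^s(\R))$ such that
\begin{equation}\label{weak}
\int_0^T\!\!\int_\R u\,(-\dt\chi+i\dx^2\chi)\,dx\,dt-\int_\R\phi\,\chi(0,\cdot)\,dx
=\int_0^T\!\!\int_\R F[u]\,\chi\,dx\,dt
\end{equation}
for all $\chi\in C_c^\infty([0,T)\times\R)$. The problem is \emph{locally well-posed} in $H^s(\R)$ if each point of $H^s(\R)$ has an open neighborhood $U$ and a time $T>0$ with the following property: every $\phi\in U$ has exactly one solution $u$ on $[0,T]$, and $\phi\mapsto u$ is continuous from $U$ to $L^\infty([0,T];H^s(\R))$.
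\end{definition}

\begin{theorem}[Kondo--Okamoto {\cite{KO26}}]\label{thm:main}
For $s>\frac52$ and $F\in C^\infty(\C^2;\C)$, the following statements are equivalent.
\begin{enumerate}
\item[(i)] The problem \eqref{NLS} is locally well-posed in $H^s(\R)$.
\item[(ii)] Every datum in some nonempty open ball of $H^s(\R)$ has a solution on some time interval, which may depend on the datum.
\item[(iii)] $F$ satisfies
\begin{equation}\label{cond}
F(0)=0,\qquad \Im F_\be(0)=0,\qquad F_{\cj\al\be}(0)=\cj{F_{\al\be}(0)}.
\end{equation}
\end{enumerate}
If \eqref{cond} holds, the solutions in \textup{(i)} can be taken in $C([0,T];H^s(\R))$. If \eqref{cond} fails, the data having a solution on some time interval form a meagre subset of $H^s(\R)$. In particular, for a dense set of data there is no weakly continuous $H^s(\R)$-valued solution on any $[0,T]$, $T>0$.
\end{theorem}

Let us describe the proof. Both directions use the same linear equation. For a suitable isometry $S:H^s\to L^2$, the function $z=Su$ satisfies
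\begin{equation}\label{lin}
\dt z+i\dx^2z=F_\be[u]\dx z+F_{\cj\be}[u]\dx\cj z+f,
\end{equation}
with $f$ bounded in $L^2$. Both directions also use the primitive
\begin{equation}\label{Ld}
\Ld[u](x):=\int_0^x\Im F_\be[u](y)\,dy.
\end{equation}

For sufficiency we estimate $\int e^{-\Ld[u]}|z|^2dx$. In \cite{KO26} the gauge factor multiplies $\dx^2u$ and the product is measured in $H^{s-2}$. This calls for a paraproduct analysis of the factor and for fractional estimates involving $\dt\Ld$. Here all derivatives are taken before the weight is inserted, so $\dt\Ld$ is needed only in $L^\infty$. That bound is one integration by parts (Lemma \ref{lem:Ld}). The resulting $L^2$ inequality gives the a priori bounds, the convergence of approximate solutions, and uniqueness. Continuity in time and in the data then follows from a bound on high frequencies, with no estimate for differences in $H^s$.

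For necessity we add an oscillation $e^{\pm iNx}g$ to $z(0)$ and take a weak limit on the time scale $1/N$. The limit solves a transport equation, and its $L^2$ bound is precisely the Mizohata condition for the unperturbed datum. This replaces the construction in \cite{KO26} of a special background and an adjoint wave packet, together with the error estimates and the choice of parameters. No closedness or local compactness lemma is needed.

Several ideas are borrowed. The primitive \eqref{Ld}, its relation to \eqref{cond}, the parabolic regularization, the use of Baire's theorem, and the observation that the conjugate term is nonresonant all appear in \cite{KO26}. Gauge factors of this kind were used by Hayashi and Ozawa \cite{HaOz92,HaOz94}. Reducing to $L^2$ by an isomorphism is Kato's device \cite{Ka75}. Our continuity argument is a case of nonlinear interpolation \cite{Ta72,BoSc76}; see \cite{ABITZ} for a general theorem of this type. Following a high-frequency wave along a ray is the classical way to see that the Mizohata condition is necessary \cite{Mi85,JeOh26}. Apart from textbook analysis, the only results used without proof are the three standard inequalities of Lemma \ref{lem:std}.

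Section \ref{sec:prel} derives \eqref{lin}, and Section \ref{sec:miz} studies $\Ld$. Sufficiency is proved in Section \ref{sec:wp} and necessity in Section \ref{sec:non}, which ends with the proof of Theorem \ref{thm:main}.

\subsection{Notation}
From now on $s>\frac52$ is fixed, so that $H^{s-2}\subset L^2\cap L^\infty$. We write $\jb\xi=(1+\xi^2)^{1/2}$, let $J^r$ be the Fourier multiplier with symbol $\jb\xi^r$, and set $\|f\|_{H^r}=\|J^rf\|_{L^2}$ and $H^\infty=\bigcap_rH^r$. The space $L^\infty([0,T];X)$ is abbreviated to $L^\infty_TX$. Constants may depend on the Sobolev exponents and on fixed smooth functions such as $F$. They do not depend on the parameters $\eps,\ld,R,N$ below unless this is indicated.

\section{Preliminaries}\label{sec:prel}

\begin{lemma}\label{lem:std}
Let $\sigma>\frac32$.
\begin{enumerate}
\item[(i)] $\|fg\|_{H^\sigma}\les\|f\|_{H^\sigma}\|g\|_{H^\sigma}$.
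\item[(ii)] If $H\in C^\infty(\C^2;\C)$ and $\|u\|_{W^{1,\infty}}\le K$, then
\[
\|H[u]-H(0)\|_{H^\sigma}\le C(K)\|u\|_{H^{\sigma+1}}.
\]
\item[(iii)] If $f\in H^\sigma$ and $g\in H^{\sigma-1}$, then
\[
\|J^\sigma(fg)-fJ^\sigma g\|_{L^2}\les\|\dx f\|_{L^\infty}\|g\|_{H^{\sigma-1}}+\|f\|_{H^\sigma}\|g\|_{L^\infty}.
\]
\end{enumerate}
\end{lemma}

Parts (i) and (ii) are the product and composition estimates \cite[Lemmas A.8 and A.9]{Tao06}. Part (iii) is the Kato--Ponce inequality \cite[Lemma X1]{KaPo88}, extended from Schwartz functions by density.

By (ii) and the Sobolev embedding,
\begin{equation}\label{coef}
\|H[u]-H(0)\|_{H^1}+\|H[u]\|_{W^{1,\infty}}\le C(K)\qquad\text{if }\|u\|_{H^s}\le K.
\end{equation}
By (i), (ii), and the mean value formula, $u\mapsto F[u]-F(0)$ is Lipschitz on bounded sets from $H^r$ to $H^{r-1}$ for every $r\ge s$.

We shall also use the equation
\begin{equation}\label{RNLS}
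\dt u+(i-\eps)\dx^2u=F[u],\qquad u|_{t=0}=\phi,\qquad 0\le\eps\le1,
\end{equation}
with solutions defined as in Definition \ref{def:sol}. If $F(0)=0$ and $\|u\|_{L^\infty_TH^s}\le K$, the equation bounds $\dt u$ in $L^\infty_TH^{s-2}$. After changing $u$ on a null set of times, we therefore have
\begin{equation}\label{Lip}
u(0)=\phi,\qquad\|u(t)\|_{H^s}\le K,\qquad\|u(t)-u(t')\|_{H^{s-2}}\le C(K)|t-t'|
\end{equation}
for all $t,t'\in[0,T]$. We always use this representative.

Define
\[
B_ug:=F_\be[u]\,g+F_{\cj\be}[u]\,\cj g,\qquad S_r:=(1+\dx)J^{r-1}.
\]
The symbol of $S_r$ has modulus $\jb\xi^r$, so $S_r$ is an isometry of $H^r$ onto $L^2$.

\begin{lemma}\label{lem:lin}
Let $F(0)=0$, $r\ge s$, and $\|u\|_{H^s},\|v\|_{H^s}\le K$. Then
\begin{align}
\|S_rF[u]-B_u\dx S_ru\|_{L^2}&\le C(K)\|u\|_{H^r}\quad\text{if }u\in H^r,\label{lin1}\\
\|F[u]-F[v]-B_u\dx(u-v)\|_{L^2}&\le C(K)\|u-v\|_{L^2}.\label{lin2}
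\end{align}
\end{lemma}

\begin{proof}
By the chain rule, $(1+\dx)F[u]=H[u]+B_u\dx^2u$, where $H:=F+\be F_\al+\cj\be F_{\cj\al}$ vanishes at the origin. Hence
\[
S_rF[u]-B_u\dx S_ru=J^{r-1}H[u]+[J^{r-1},B_u]\dx^2u-B_uJ^{r-1}\dx u.
\]
The operator $J^{r-1}$ commutes with constants and with complex conjugation. So the commutator is estimated by Lemma \ref{lem:std} (iii), with $f=F_\be[u]-F_\be(0)$ and $g=\dx^2u$, and with $f=F_{\cj\be}[u]-F_{\cj\be}(0)$ and $g=\dx^2\cj u$. Lemma \ref{lem:std} (ii) and \eqref{coef} now give \eqref{lin1}.

Let $w=u-v$. By Taylor's formula, the function on the left of \eqref{lin2} is bounded pointwise by $C(K)(|w|+|\dx w|^2)$. An integration by parts gives
\[
\int|\dx w|^4dx\le3\int|w||\dx w|^2|\dx^2w|\,dx\le C(K)\|w\|_{L^2}\big\||\dx w|^2\big\|_{L^2}.
\]
Thus $\||\dx w|^2\|_{L^2}\le C(K)\|w\|_{L^2}$, and \eqref{lin2} follows.
\end{proof}

\section{The Mizohata condition}\label{sec:miz}

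\begin{lemma}\label{lem:Ld}
Let $G\in C^\infty(\C^2;\R)$ satisfy $G_\al(0)=0$. If $\|u\|_{H^s},\|v\|_{H^s}\le K$, then
\[
\sup_{x\in\R}\bigg|\int_0^x(G[u]-G[v])\,dy\bigg|\le C(K)\|u-v\|_{H^{s-2}}.
\]
\end{lemma}

\begin{proof}
Put $w=u-v$ and
\[
p:=\int_0^1G_\al[v+\theta w]\,d\theta,\qquad q:=\int_0^1G_\be[v+\theta w]\,d\theta.
\]
Since $G$ is real, $G[u]-G[v]=2\Re(pw+q\dx w)$. Therefore
\[
\int_0^x(G[u]-G[v])\,dy=2\Re\bigg(\big[qw\big]_0^x+\int_0^x(p-q')w\,dy\bigg).
\]
By \eqref{coef} and $G_\al(0)=0$, we have $\|q\|_{L^\infty}+\|p\|_{L^2}+\|q'\|_{L^2}\le C(K)$. The right-hand side is thus at most $C(K)(\|w\|_{L^\infty}+\|w\|_{L^2})$ in absolute value.
\end{proof}

For $G=\Im F_\be$ we have $2iG_\al=F_{\al\be}-\cj{F_{\cj\al\be}}$. The last two conditions in \eqref{cond} therefore read
\begin{equation}\label{condG}
G(0)=0,\qquad G_\al(0)=0\qquad(G=\Im F_\be).
\end{equation}
Under \eqref{condG} we have $\Ld[0]=0$, and Lemma \ref{lem:Ld} gives
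\begin{equation}\label{Ldb}
\|\Ld[u]\|_{L^\infty}\le C(K),\qquad\|\Ld[u]-\Ld[v]\|_{L^\infty}\le C(K)\|u-v\|_{H^{s-2}}
\end{equation}
for $\|u\|_{H^s},\|v\|_{H^s}\le K$. The lemma also yields the following converse, which is part of \cite[Proposition 3.1]{KO26}.

\begin{corollary}\label{cor:Miz}
If $\Ld[\psi]$ is bounded for every $\psi$ in a nonempty open subset $U$ of $H^s$, then \eqref{condG} holds.
\end{corollary}

\begin{proof}
Let $c=G_\al(0)$. Lemma \ref{lem:Ld}, applied to $G-G(0)-2\Re(c\al)$ with $v=0$, shows that
\[
\Ld[\psi](x)=G(0)x+2\Re\Big(c\int_0^x\psi\,dy\Big)+O(1)
\]
for each $\psi\in H^s$. Take $\psi\in U$. The integral is $O(|x|^{1/2})$, so $G(0)=0$. For small $\delta>0$, the function $\psi+\delta\cj c\jb x^{-1}$ also lies in $U$. Subtracting the two formulas, we see that $|c|^2\int_0^x\jb y^{-1}dy$ is bounded. Hence $c=0$.
\end{proof}

\section{Well-posedness}\label{sec:wp}

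Throughout this section \eqref{cond} is assumed, and $0<T\le1$.

\subsection{Existence and uniqueness}

The next lemma is the only energy estimate in the paper.

\begin{lemma}\label{lem:energy}
Let $u$ solve \eqref{RNLS} with $\|u\|_{L^\infty_TH^s}\le K$, and set $A:=\exp\|\Ld[u(0)]\|_{L^\infty}$. Suppose that $z\in L^\infty_TH^2$, $\dt z\in L^\infty_TL^2$, and
\[
\dt z+(i-\eps)\dx^2z=B_u\dx z+f,\qquad\|f(t)\|_{L^2}\le\kappa\big(\|z(t)\|_{L^2}+\delta\big)
\]
for almost every $t$, where $\kappa,\delta\ge0$. Then, for $0\le t\le T$,
\[
\|z(t)\|_{L^2}\le Ae^{C(K,\kappa)t}\big(\|z(0)\|_{L^2}+\delta\big).
\]
\end{lemma}

\begin{proof}
Write $a=F_\be[u]$, $b=F_{\cj\be}[u]$, and $\om=e^{-\Ld[u]}$. By \eqref{Lip} and \eqref{Ldb}, we have $1\le A\le C(K)$, the map $t\mapsto\om(t)$ is Lipschitz into $L^\infty$, and
\begin{equation}\label{om}
A^{-1}e^{-C(K)t}\le\om\le Ae^{C(K)t},\qquad|\dt\om|\le C(K)\om.
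\end{equation}
So $E(t):=\int\om|z|^2dx$ is Lipschitz. For almost every $t$, an integration by parts gives
\begin{align*}
2\Re\int\om\cj z\,\dt z\,dx
&=2\Re\int\big(\om a+(i-\eps)\dx\om\big)\cj z\,\dx z\,dx+2\Re\int\om b\,\cj z\,\dx\cj z\,dx\\
&\quad-2\eps\int\om|\dx z|^2dx+2\Re\int\om\cj zf\,dx.
\end{align*}
Since $\dx\om=-\om\Im a$, the coefficient in the first integral on the right is the real function $\om(\Re a+\eps\Im a)$. The first two terms on the right therefore equal
\[
-\int\dx\big(\om(\Re a+\eps\Im a)\big)|z|^2dx-\Re\int\dx(\om b)\,\cj z^{\,2}dx,
\]
which is at most $C(K)E$ by \eqref{coef}. The third term is nonpositive. Using \eqref{om}, we obtain $E'\le C(K,\kappa)(E+\delta^2)$, and so
\[
E(t)+\delta^2\le e^{C(K,\kappa)t}\big(A\|z(0)\|_{L^2}^2+\delta^2\big).
\]
The lower bound for $\om$ in \eqref{om} finishes the proof.
\end{proof}

\begin{corollary}\label{cor:est}
Let $u$ and $A$ be as in Lemma \ref{lem:energy}.
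\begin{enumerate}
\item[(i)] If $v$ solves \eqref{RNLS} with parameter $\eps'\in[0,1]$ and $\|v\|_{L^\infty_TH^s}\le K$, then
\[
\|u-v\|_{L^\infty_TL^2}\le C(K)\big(\|u(0)-v(0)\|_{L^2}+|\eps-\eps'|\big).
\]
\item[(ii)] If $u\in C^1([0,T];H^\infty)$ and $r\ge s$, then
\[
\|u(t)\|_{H^r}\le Ae^{C_r(K)t}\|u(0)\|_{H^r}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), apply Lemma \ref{lem:energy} with $z=u-v$ and $\delta=|\eps-\eps'|$. Here
\[
f=F[u]-F[v]-B_u\dx z+(\eps-\eps')\dx^2v,
\]
which is controlled by \eqref{lin2}. For (ii), take $z=S_ru$ and $\delta=0$, and use \eqref{lin1}.
\end{proof}

\begin{proposition}\label{prop:ex}
For every $M>0$ there are $T\in(0,1]$ and $K>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $0<\eps\le1$, $\phi\in H^\infty$, and $\|\phi\|_{H^s}\le M$, then \eqref{RNLS} has a solution $u\in C^1([0,T];H^\infty)$ with $\|u\|_{L^\infty_TH^s}\le K$.
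\item[(ii)] If $\|\phi\|_{H^s}\le M$, then \eqref{NLS} has exactly one solution $u$ on $[0,T]$, and $\|u\|_{L^\infty_TH^s}\le K$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $0<t\le1$ and $0\le\gamma\le2$, the operator $e^{t(\eps-i)\dx^2}$ maps $H^\sigma$ to $H^{\sigma+\gamma}$ with norm at most $C(\eps)t^{-\gamma/2}$. Taking $\gamma=1$, we solve the Duhamel equation by contraction in $C([0,T'];H^s)$, where $T'>0$ depends only on $\eps$ and a bound for $\|\phi\|_{H^s}$. Taking $\gamma=\frac32$, we see that $u\in C([0,T'];H^r)$ with $r\ge s$ implies $u\in C([0,T'];H^{r+1/2})$. Hence $u\in C^1([0,T'];H^\infty)$, and this smooth solution continues as long as its $H^s$ norm stays bounded.

By \eqref{Ldb}, $A\le A_M$ for a constant $A_M\ge1$ depending only on $M$. Set $K:=3A_MM$, and choose $T\le1$ with $e^{C_s(K)T}\le2$. If $\|u\|_{H^s}\le K$ on $[0,t]$ with $t\le T$, then Corollary \ref{cor:est} (ii) improves this bound to $\frac23K$. By continuity, $u$ exists on $[0,T]$ and is bounded there by $K$.

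(ii) For $\ld\ge1$, let $P_\ld$ be the Fourier projection onto $\{\jb\xi\le\ld\}$. Let $u_\ld$ be the solution from (i) with datum $P_\ld\phi$ and $\eps=\ld^{-s-1}$. For $\mu\ge\ld$, Corollary \ref{cor:est} (i) gives
\begin{equation}\label{Cauchy}
\|u_\mu-u_\ld\|_{L^\infty_TL^2}\le C(M)\big(\|(1-P_\ld)\phi\|_{L^2}+\ld^{-s-1}\big).
\end{equation}
So $u_\ld$ converges in $C([0,T];L^2)$ to some $u$ with $\|u\|_{L^\infty_TH^s}\le K$. By interpolation, the convergence holds in $C([0,T];H^{s-1})$. Thus $F[u_\ld]\to F[u]$ uniformly, and $u$ solves \eqref{NLS}. Uniqueness follows from Corollary \ref{cor:est} (i) with $\eps=\eps'=0$, applied with any common bound for the two solutions.
\end{proof}

\subsection{Continuous dependence}

\begin{theorem}\label{thm:wp}
With $M$ and $T$ as in Proposition \ref{prop:ex}, the map $\phi\mapsto u$ is continuous from $\{\|\phi\|_{H^s}\le M\}$ to $C([0,T];H^s)$.
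\end{theorem}

\begin{proof}
Implicit constants here depend on $M$. Put $m_\ld(\xi):=\min(1,\jb\xi/\ld)$. We use \eqref{Cauchy} with $\mu\to\infty$, and Corollary \ref{cor:est} (ii) for $u_\ld$ with $r=s+1$. They give
\begin{align*}
\|(1-P_\ld)u(t)\|_{L^2}
&\le\|u(t)-u_\ld(t)\|_{L^2}+\ld^{-s-1}\|u_\ld(t)\|_{H^{s+1}}\\
&\les\|m_\ld^{s+1}\ft\phi\|_{L^2}+\ld^{-s-1}.
\end{align*}
Square this, multiply by $\ld^{2s-1}$, and integrate over $\ld>R$, where $R\ge1$. Since
\[
\int_R^{\jb\xi}\ld^{2s-1}d\ld\gtrsim\jb\xi^{2s}\quad\text{if }\jb\xi>2R,
\qquad
\int_R^\infty\ld^{2s-1}m_\ld^{2s+2}d\ld\le\jb\xi^{2s}m_R^2,
\]
Tonelli's theorem yields
\begin{equation}\label{tail}
\sup_{0\le t\le T}\|(1-P_{2R})u(t)\|_{H^s}\les\eta_R(\phi):=\|m_R\jb\xi^s\ft\phi\|_{L^2}+R^{-1}.
\end{equation}
By dominated convergence, $\eta_R(\phi)\to0$ as $R\to\infty$. So $u$ is the uniform limit in $H^s$ of the continuous functions $P_{2R}u$, and $u\in C([0,T];H^s)$.

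Let $v$ be the solution with datum $\psi$, where $\|\psi\|_{H^s}\le M$. Note that $\eta_R(\psi)\le\eta_R(\phi)+\|\phi-\psi\|_{H^s}$. We estimate $P_{2R}(u-v)$ by Corollary \ref{cor:est} (i) and the rest by \eqref{tail}, obtaining
\[
\|u-v\|_{L^\infty_TH^s}\les R^s\|\phi-\psi\|_{H^s}+\eta_R(\phi).
\]
Let $\psi\to\phi$, and then $R\to\infty$.
\end{proof}

\section{Non-existence}\label{sec:non}

\subsection{The constant term}

\begin{proposition}\label{prop:F0}
If $F(0)\ne0$, no datum in $H^s$ has a solution.
\end{proposition}

\begin{proof}
Suppose that $u$ is a solution. Take $\chi\in C_c^\infty((0,T)\times\R)$ with integral $1$, and use the test function $\chi(t,x-y)$ in \eqref{weak}. The functions $u$ and $\dx u$ are bounded and, for almost every $t$, tend to zero as $x\to\infty$. Letting $y\to\infty$, we get $0=F(0)$ by dominated convergence.
\end{proof}

\subsection{Necessity of the Mizohata condition}

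Let $\Al(T,K)$ be the set of data for which \eqref{NLS} has a solution on $[0,T]$ with $\|u\|_{L^\infty_TH^s}\le K$.

\begin{proposition}\label{prop:nec}
Let $F(0)=0$ and $\rho>0$. If the closure of $\Al(T,K)$ in $H^s$ contains the closed ball with center $\psi$ and radius $\rho$, then
\[
\Ld[\psi](y)-\Ld[\psi](x)\le2\log(K/\rho)\qquad\text{for all }x,y\in\R.
\]
In particular, $\Ld[\psi]$ is bounded.
\end{proposition}

\begin{proof}
Fix $\nu\in\{1,-1\}$, $\tau_0>0$, and $g\in C_c^\infty(\R)$ with $\|g\|_{L^2}=\rho$. Write $S=S_s$.

\smallskip\noindent\emph{Step 1: oscillating data.}
The function $\psi+S^{-1}(e^{i\nu Nx}g)$ lies in the given ball. So for each $N\in\N$ there is $\phi_N\in\Al(T,K)$ with
\[
\|S\phi_N-S\psi-e^{i\nu Nx}g\|_{L^2}\le N^{-1}.
\]
As $N\to\infty$, we have $e^{-i\nu Nx}S\psi\rightharpoonup0$ in $L^2$ and $e^{i\nu Nx}g\to0$ in $H^{-1}$. Hence
\begin{equation}\label{data}
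e^{-i\nu Nx}S\phi_N\rightharpoonup g\quad\text{in }L^2,\qquad\phi_N\to\psi\quad\text{in }H^{s-1}.
\end{equation}
Let $u_N$ be a solution with datum $\phi_N$ and $\|u_N\|_{L^\infty_TH^s}\le K$. Put
\[
z_N:=Su_N,\qquad a_N:=F_\be[u_N],\qquad b_N:=F_{\cj\be}[u_N].
\]
By \eqref{Lip}, $z_N$ is Lipschitz in time with values in $H^{-2}$, and $\|z_N(t)\|_{L^2}\le K$. By \eqref{lin1} and \eqref{coef},
\begin{equation}\label{zN}
\dt z_N+i\dx^2z_N=a_N\dx z_N+b_N\dx\cj{z_N}+f_N,
\end{equation}
with $f_N$ bounded in $L^\infty_TL^2$ and $a_N,b_N$ bounded in $L^\infty_TW^{1,\infty}$. In particular, multiplication by $a_N$ or $b_N$ is uniformly bounded on $H^{-1}$.

\smallskip\noindent\emph{Step 2: rescaling.}
For $N\ge\tau_0/T$, set $t=\tau/N$ and regard all functions as functions of $(\tau,x)\in[0,\tau_0]\times\R$. Interpolation in \eqref{Lip} gives $\|u_N(t)-\phi_N\|_{H^{s-1}}\le C(K)(\tau_0/N)^{1/2}$. Together with \eqref{data} and $H^{s-1}\subset W^{1,\infty}$, this shows that
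\begin{equation}\label{ab}
a_N\to F_\be[\psi],\qquad b_N\to F_{\cj\be}[\psi]\qquad\text{uniformly on }[0,\tau_0]\times\R.
\end{equation}
With $\theta:=\nu Nx+N^2t$, define
\[
Z:=e^{-i\theta}z_N,\qquad Y:=e^{-i\theta}\,\cj{z_N},
\]
where the index $N$ is suppressed. Both have $L^2$ norm at most $K$ for every $\tau$. Equation \eqref{zN} and its complex conjugate become
\begin{align*}
&N(\partial_\tau-2\nu\dx)Z+i\dx^2Z\\
&\qquad=a_N(i\nu N+\dx)Z+b_N(i\nu N+\dx)Y+e^{-i\theta}f_N,\\
&2iN^2Y+N(\partial_\tau+2\nu\dx)Y-i\dx^2Y\\
&\qquad=\cj{a_N}(i\nu N+\dx)Y+\cj{b_N}(i\nu N+\dx)Z+e^{-i\theta}\cj{f_N}.
\end{align*}
Divide the first equation by $N$ and the second by $N^2$. With errors measured in $L^\infty([0,\tau_0];H^{-2})$, we get
\begin{align}
(\partial_\tau-2\nu\dx)Z&=i\nu(a_NZ+b_NY)+O(N^{-1}),\label{Z}\\
2iY&=-N^{-1}\partial_\tau Y+O(N^{-1}).\label{Y}
\end{align}

\smallskip\noindent\emph{Step 3: the limit.}
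By \eqref{Y}, $Y\to0$ in distributions on $(0,\tau_0)\times\R$. Being bounded in $L^\infty([0,\tau_0];L^2)$, it also tends to $0$ weakly-$*$ in that space. Along a subsequence, $Z$ has a weak-$*$ limit $Z_\infty$ there, of norm at most $K$. Test \eqref{Z} against functions in $C_c^\infty([0,\tau_0)\times\R)$ and use \eqref{data} and \eqref{ab}. We find that $Z_\infty$ is a weak solution of
\[
(\partial_\tau-2\nu\dx)Z_\infty=i\nu F_\be[\psi]Z_\infty,\qquad Z_\infty|_{\tau=0}=g.
\]
Let $\Gamma(x):=\frac i2\int_0^xF_\be[\psi]\,dy$. Then $(\partial_\tau-2\nu\dx)(e^\Gamma Z_\infty)=0$, so
\[
e^{\Gamma(x)}Z_\infty(\tau,x)=(e^\Gamma g)(x+2\nu\tau)\qquad\text{almost everywhere}.
\]
Since $2\Re\Gamma=-\Ld[\psi]$, the bound $\|Z_\infty(\tau)\|_{L^2}\le K$ says that
\[
\int_\R e^{\Ld[\psi](x-2\nu\tau)-\Ld[\psi](x)}|g(x)|^2dx\le K^2.
\]
This holds for almost every $\tau\in[0,\tau_0]$, and hence for all such $\tau$ by continuity. As $\nu$ and $\tau_0$ are arbitrary, the shift $2\nu\tau$ can be any real number. Letting $|g|^2$ concentrate at a point, with total mass $\rho^2$, proves the proposition.
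\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:ex} and Theorem \ref{thm:wp} show that (iii) implies (i), with solutions in $C([0,T];H^s)$. Clearly (i) implies (ii).

Suppose that (iii) fails, and let $\Al:=\bigcup_{n\in\N}\Al(n^{-1},n)$. This is the set of all data having a solution on some time interval. If $F(0)\ne0$, then $\Al$ is empty by Proposition \ref{prop:F0}. If $F(0)=0$, then \eqref{condG} fails. In this case each $\Al(n^{-1},n)$ is nowhere dense. Otherwise Proposition \ref{prop:nec} would apply to every $\psi$ in the nonempty interior of its closure, and Corollary \ref{cor:Miz} would give \eqref{condG}.

In both cases $\Al$ is meagre, and its complement is dense by Baire's theorem. Hence (ii) fails. Finally, a weakly continuous $H^s$-valued function on $[0,T]$ belongs to $L^\infty_TH^s$, so data outside $\Al$ have no weakly continuous solution either.
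\end{proof}

\end{document}
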